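\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\def\eps{\varepsilon}
\def\w{\omega}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The sharp threshold for random periodic sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Signals whose spectrum consists of $k$ unit cubes are stably sampled by $m$ random translates of the integer lattice once $m$ is of order $k\log k$. We determine, for every such spectrum, how many translates are actually needed. The transition from failure to success occurs at $m=(\log k)/I$, up to a factor arbitrarily close to one and an additive term of order $k$. Here $I$ is the smallest large deviation rate of a single trigonometric polynomial with the given frequencies. We also find both frame bounds to first order. The logarithmic oversampling turns out to be caused by additive structure in the spectrum, and it is absent for most sparse spectra. The sufficient condition extends to shift-invariant spaces.

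These results rest on a new inequality for sums of independent, identically distributed rank-one matrices. After a shift that contains no logarithm, the matrix Chernoff bound holds with the scalar Cram\'er exponent of the worst one-dimensional marginal.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{signal} that occupies a few bands scattered over a wide frequency range can, in principle, be acquired at a rate dictated by the total size of the bands. To fix a model, let $Q=[-1/2,1/2]^d$, take distinct points $\ell_1,\dots,\ell_k\in\Z^d$ with $k\ge2$, and set
\begin{equation}\label{eq:Omega}
\Omega=\bigcup_{i=1}^k (Q+\ell_i),\qquad
PW_\Omega=\{f\in L^2(\R^d):\operatorname{supp}\hat f\subseteq\Omega\},
\end{equation}
where $\hat f(\w)=\int f(x)e^{-2\pi i\langle x,\w\rangle}dx$. By Landau's theorem \cite{La67}, every stable sampling set for $PW_\Omega$ has density at least $k$.

Antezana, Carbajal and Romero \cite{ACR} studied the periodic pattern $\{x_1,\dots,x_m\}+\Z^d$, of density $m$, in which the points $x_r$ are independent and uniformly distributed on $Q$. For $0<\alpha<1$ they proved that the \emph{sampling inequalities}
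\begin{equation}\label{eq:sampling}
m(1-\alpha)\|f\|_2^2\le\sum_{r=1}^m\sum_{\ell\in\Z^d}|f(x_r+\ell)|^2\le m(1+\alpha)\|f\|_2^2
\end{equation}
hold for all $f\in PW_\Omega$ with probability at least $1-\eps$, provided that
\begin{equation}\label{eq:ACR}
m\ge 10\,\alpha^{-2}\,k\log(2k/\eps).
\end{equation}
This pattern is attractive because it requires no design and no knowledge of where the bands are. On the other hand, patterns adapted to $\Omega$ achieve uniform stability at density $O(k)$ \cite{NOU}. One would therefore like to know what the random choice really costs.

Condition \eqref{eq:ACR} cannot tell us, since it depends on $\Omega$ only through $k$. For consecutive bands on the line, the logarithm is forced by the gaps and clusters among the random points. For scattered bands there may be no signal concentrated enough to notice a gap or a cluster. Between these extremes lie spectra with every degree of arithmetic structure.

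In this article we answer the question for all spectra \eqref{eq:Omega} at once. A fixed signal is badly sampled with probability at most about $e^{-mI}$, where $I$ is a scalar large deviation rate. A net of test signals has exponentially many elements, so a union bound over a net is far too costly. Nevertheless, we show that \emph{the whole space behaves like $k$ independent copies of its most vulnerable signal}. Up to $O(k/\alpha^2)$ additional points, which are needed for every spectrum, \eqref{eq:sampling} starts to hold when $ke^{-mI}$ drops below one.

\section{Results and context}

\subsection{Results}

Let $\Psi(y)=e^y-1-y$. For a bounded random variable $G\ge0$, a sign $\sigma\in\{+,-\}$ and $\tau\ge0$, put
\begin{equation}\label{eq:rate}
I_G^\sigma(\tau)=\sup_{\theta\ge0}\big\{\theta\tau-\E\Psi(\sigma\theta G)\big\}\in[0,\infty].
\end{equation}
This is Cram\'er's rate for the event that a sum of a Poisson number of copies of $G$, with $m$ terms on average, deviates from its mean by $\sigma m\tau$.

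Let $\mathcal T_\Omega$ be the set of trigonometric polynomials $q(x)=\sum_{i}a_ie^{2\pi i\langle\ell_i,x\rangle}$ with $\int_Q|q|^2=1$. Viewing $|q|^2$ as a random variable on $Q$, we define
\[
I^\sigma_\Omega(\tau)=\inf_{q\in\mathcal T_\Omega}I^\sigma_{|q|^2}(\tau),
\qquad
m_\Omega(\alpha)=\frac{\log k}{I^+_\Omega(\alpha)}.
\]
Throughout, $x_1,\dots,x_m$ are independent and uniform on $Q$. Our main result identifies $m_\Omega(\alpha)$ as the sampling threshold.

\begin{theo}\label{thm:main}
Let $0<\eta,\eps<1$. There is a constant $C$, depending only on $\eta$ and $\eps$, such that the following holds in every dimension, for every spectrum \eqref{eq:Omega} and every $0<\alpha<1$.
\begin{enumerate}
\item[(a)] If $m\ge(1+\eta)\,m_\Omega(\alpha)+Ck/\alpha^2$, then the probability that \eqref{eq:sampling} holds for all $f\in PW_\Omega$ is at least $1-\eps$.
\item[(b)] If $m\le(1-\eta)\,m_\Omega(\alpha)-Ck/\alpha^2$, then this probability is at most $\eps$.
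\end{enumerate}
\end{theo}

We make two comments. First, the additive term in (a) is necessary: for every $\Omega$, \eqref{eq:sampling} fails with probability at least $0.4$ when $m<(k-1)/(10\alpha^2)$; see Remark \ref{rem:HS}. The number of translates needed to succeed with probability $0.9$ is therefore comparable to $k/\alpha^2+m_\Omega(\alpha)$, with absolute constants. It is asymptotic to $m_\Omega(\alpha)$ whenever $\alpha^2m_\Omega(\alpha)/k\to\infty$.

Second, the threshold can be estimated through $R_\Omega=\sup_{q\in\mathcal T_\Omega}\int_Q|q|^4\in[1,k]$. Lemma \ref{lem:rate} gives
\[
2R_\Omega\,\frac{\log k}{\alpha^2}\le m_\Omega(\alpha)\le\Big(2R_\Omega+\frac{2\alpha k}{3}\Big)\frac{\log k}{\alpha^2}.
\]
For consecutive bands on the line, $R_\Omega/k\to0.6869\ldots$ \cite{GRR,SV13}. In that case, for large $k$ and small $\alpha$, the true value of the constant $10$ in \eqref{eq:ACR} is about $1.374$.

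For most spectra the order of magnitude changes as well. The \emph{additive energy}
\[
\mathcal E_\Omega=\#\{(i,j,i',j'):\ell_i+\ell_j=\ell_{i'}+\ell_{j'}\}
\]
lies between $k^2$ and $k^3$. Any power saving over the upper bound removes the logarithm.

\begin{coro}\label{coro:energy}
Let $0<\delta\le1/2$ and $0<\alpha<1$.
\begin{enumerate}
\item[(a)] If $\mathcal E_\Omega\le k^{3-\delta}$ and $m\ge Ck/(\delta\alpha^2)$, where $C$ is an absolute constant, then \eqref{eq:sampling} holds for all $f\in PW_\Omega$ with probability at least $1-1/k$.
\item[(b)] Let $\Gamma\subset\Z^d$ be any finite set with $\#\Gamma\ge k^{1+2\delta}$. Then $\mathcal E_\Omega\le k^{3-\delta}$ for all but a proportion $5k^{-\delta}$ of the choices of $\{\ell_1,\dots,\ell_k\}\subset\Gamma$.
\item[(c)] If $d=1$ and the $\ell_i$ lie in an interval of length $N$, then $m_\Omega(\alpha)\ge \dfrac{k\log k}{2\alpha\log(1+4N/k)}$.
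\end{enumerate}
\end{coro}

Parts (b) and (c), with $N\approx k^{1+2\delta}$, show that the factor $1/\delta$ in (a) has the right order.

We can also locate each stability margin separately. Let $A$ and $B$ be the best constants that can replace $m(1-\alpha)$ and $m(1+\alpha)$ in \eqref{eq:sampling} on $PW_\Omega$, and let
\[
\tau_\sigma=\sup\{\tau\ge0:\ mI_\Omega^\sigma(\tau)\le\log k\},
\qquad
\Theta_\Omega(s)=\sup_{q\in\mathcal T_\Omega}\ \sup_{E\subseteq Q,\ |E|\le s}\ \int_E|q|^2 .
\]

\begin{theo}\label{thm:bounds}
Let $0<\eta,\eps<1$. There is $C=C(\eta,\eps)$ such that, for every spectrum \eqref{eq:Omega} and every $m\ge k$, with probability at least $1-\eps$,
\[
|A-m(1-\tau_-)|\le\eta\,m\tau_-+C\sqrt{mk},
\qquad
|B-m(1+\tau_+)|\le\eta\,m\tau_++C\sqrt{mk}.
\]
Moreover, for every $s>0$,
\begin{equation}\label{eq:uncertainty}
\Theta_\Omega\Big(\frac{\log k}{m}\Big)\le\tau_-\le\Theta_\Omega(s)+\sqrt{\frac{2\log k}{ms}}.
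\end{equation}
\end{theo}

Thus both frame bounds are determined to first order as soon as $m/k\to\infty$, however slowly. By \eqref{eq:uncertainty}, the lower bound is governed by an uncertainty principle: what matters is how much energy a polynomial in $\mathcal T_\Omega$ can place on a set of measure about $(\log k)/m$.

The sufficient condition extends to shift-invariant spaces. We write $Z_f(x,\w)=\sum_{\ell\in\Z^d}f(x+\ell)e^{-2\pi i\langle\ell,\w\rangle}$ for the Zak transform and $|\cdot|$ for the Euclidean norm.

\begin{theo}\label{thm:SIS}
Let $\phi_1,\dots,\phi_k\in L^2(\R^d)$ have orthonormal integer translates with closed span $V$, and suppose that $\sup_{i,x}\sum_\ell|\phi_i(x+\ell)|^2<\infty$. Let $0<\alpha,\eta,\eps<1$. Assume that
\[
z(x,\w)=e^{-2\pi i\langle x,\w\rangle}\big(Z_{\phi_1}(x,\w),\dots,Z_{\phi_k}(x,\w)\big)
\]
has a measurable version with the following properties, for all $x\in Q$ and all $\w,\w'$ in a set $Q_0\subseteq Q$ of full measure:
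\begin{enumerate}
\item (Size) $|z(x,\w)|^2\le\kappa$.
\item (Regularity) $|z(x,\w)-z(x,\w')|\le K\|\w-\w'\|_\infty$.
\item (Scalar rate) $I^+_G(\alpha)\ge J>0$ whenever $G=|\langle a,z(\cdot,\w)\rangle|^2$ and $|a|=1$.
\end{enumerate}
If, for a suitable absolute constant $C$,
\[
m\ge\max\bigg\{\frac{1+\eta}{J}\log\bigg(\frac{4k}{\eps}\Big(1+\frac{24K\sqrt\kappa}{\eta\alpha}\Big)^d\bigg),\ \frac{C\kappa}{\eta^6\alpha^2}\bigg\},
\]
then \eqref{eq:sampling} holds for all $f\in V$ with probability at least $1-\eps$.
\end{theo}

The hypotheses of \cite[Theorem II.1]{ACR} give the first two conditions with $\kappa$ proportional to $k$. The value $J=\alpha^2/(3\kappa)$ is always admissible and leads to a bound of the type obtained there.

All the sufficient conditions above come from one inequality, which involves no Fourier structure. For a bounded random vector $u\in\C^k$, let
\[
I_u^\sigma(\tau)=\inf_{|a|=1}I^\sigma_{|\langle a,u\rangle|^2}(\tau).
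\]
In matrix expressions, a scalar stands for that multiple of the identity.

\begin{theo}\label{thm:matrix}
Let $u_1,\dots,u_m$ be independent copies of a random vector $u\in\C^k$ with $|u|^2\le\kappa$ and $S:=\E uu^*\le1$. For $\sigma\in\{+,-\}$, $\tau>0$ and $0<\eta<1$,
\[
\PP\bigg(\lambda_{\max}\Big(\sigma\sum_{r=1}^m(u_ru_r^*-S)\Big)\ge m\tau+\frac{C}{\eta^2}\sqrt{\kappa m(1+\tau)}+\frac{C\kappa}{\eta^4}\bigg)
\le 2k\,e^{-(1-\eta)\,m\,I_u^\sigma(\tau)},
\]
where $C$ is an absolute constant.
\end{theo}

The usual matrix Chernoff bound has the same prefactor $k$. Its exponent, however, is that of the extreme case in which $|\langle a,u\rangle|^2$ equals $\kappa$ with probability $1/\kappa$ and vanishes otherwise. Theorem \ref{thm:matrix} uses the marginals that $u$ actually has.

Theorems \ref{thm:matrix} and \ref{thm:main} are proved in Section \ref{sec:main}, and the remaining results in Section \ref{sec:rest}.

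\subsection{Related literature}

The sampling model, and its reduction to random matrices on the Zak domain, are taken from \cite{ACR}. Bounds of order $k\log k$ for independent samples are standard for trigonometric polynomials \cite{BG05} and for least squares approximation \cite{CDL}. They are now usually derived from matrix concentration inequalities \cite{Ru99,AW,Tr12}. Whether the logarithm is needed is discussed, for approximation problems, in \cite{KU}. Sampling sets without the logarithm are constructed in \cite{NOU,BvV} by means of the solution of the Kadison--Singer problem \cite{MSS}. Those sets depend on the spectrum.

For independent random vectors, estimates without logarithms are known under dimension-free moment, tail or small ball assumptions on the marginals \cite{SrV,KM,Ti18,CT}. In our setting such assumptions hold only for special frequency sets. Tropp \cite{Tr08} removed the logarithm from norm bounds for submatrices of the discrete Fourier matrix in which both rows and columns are random. These results give sufficient conditions for particular classes, while Theorem \ref{thm:main} gives matching conditions for each spectrum.

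Another line of work compares a random matrix with a Gaussian or free model \cite{BBvH,BvH24,Tr26,BKNPW}. For general sums of independent matrices, the resulting bounds on the largest eigenvalue that we know of contain the uniform bound on the summands times at least $\log k$, which is $k\log k$ here. An inequality in which the logarithm multiplies only a scalar quantity holds for Gaussian matrices with independent entries \cite{BvH16}, but not for general Gaussian matrices \cite{BBvH}. Our proof uses that the summands have rank one.

The closest precedent for the form of our answer is the theorem of Sen and Vir\'ag \cite{SV13}. It expresses the top eigenvalue of a random symmetric Toeplitz matrix through the $L^2\to L^4$ norm of the sine kernel. That model is the analogue of consecutive bands in the regime of small $\alpha$.

Several of our tools are classical. The leave-one-out argument in Lemma \ref{lem:split} follows the principle that stable algorithms generalize \cite{BE}, and the same lemma uses the integral solution of Sylvester's equation \cite[Ch.~VII]{Bh}. The necessary condition uses the second moment of a truncated likelihood ratio, as in minimax detection \cite{IS}. The new step is an induction on the size of the summands, carried out in Proposition \ref{prop:induction}.

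\section{Proof of the main theorem}\label{sec:main}

We first prove Theorem \ref{thm:matrix}, then a converse for trigonometric polynomials, and then Theorem \ref{thm:main}.

The plan for Theorem \ref{thm:matrix} is as follows. Split the sample at random into two parts. An extreme eigenvalue of the full matrix is still visible when the second part is compressed to the extreme spectral subspace of the first (Lemma \ref{lem:split}). A fixed vector has a small projection on that subspace unless a scalar large deviation has occurred (Lemma \ref{lem:direction}). The compressed vectors are therefore much shorter than the original ones, and we can repeat the argument until the usual matrix Chernoff bound is strong enough.

\begin{lemma}\label{lem:rate}
The rates $I^\sigma_G$, and hence also $I^\sigma_u$ and $I^\sigma_\Omega$, have properties (a) and (b) below.
\begin{enumerate}
\item[(a)] $I^\sigma(\tau)/\tau$ is nondecreasing in $\tau$.
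\item[(b)] $I^-\ge I^+$, and $I^+(c\tau)\ge c^2I^+(\tau)$ for $0<c\le1$.
\item[(c)] We have $I^+_G(\tau)\le\tau^2/(2\E G^2)$. If $G\le\kappa$ and $\E G^2\le R$, then
\[
I^+_G(\tau)\ge\max\Big\{\frac{\tau^2}{2R+2\kappa\tau/3},\ \frac{\tau}{2\kappa}\log\Big(1+\frac{\kappa\tau}{R}\Big)\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $I_G^\sigma$ is convex and vanishes at $0$, which gives (a). For $y\ge0$ and $0\le c\le1$ we have $\Psi(-y)\le y^2/2\le\Psi(y)$ and $\Psi(cy)\le c^2\Psi(y)$. These inequalities give (b) and the first claim in (c). They also give $\E\Psi(\theta G)\le R\kappa^{-2}\Psi(\theta\kappa)$. Hence $I_G^+(\tau)\ge R\kappa^{-2}h(\kappa\tau/R)$, where
\begin{equation}\label{eq:h}
h(y)=\sup_{\theta\ge0}\{\theta y-\Psi(\theta)\}=(1+y)\log(1+y)-y.
\end{equation}
It remains to use the standard bounds $h(y)\ge y^2/(2+2y/3)$ and $h(y)\ge\frac y2\log(1+y)$.
\end{proof}

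From now on the sign $\sigma$ is fixed. We also fix a smooth function $g_0:\R\to[0,1]$ that vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. In the next lemma the vectors are deterministic, and only the splitting is random.

\begin{lemma}\label{lem:split}
There is an absolute constant $\chi_0>0$ with the following property. Let $u_1,\dots,u_N\in\C^k$ satisfy $|u_r|^2\le\kappa$, let $S$ be a matrix with $0\le S\le1$, and let $m>0$ and $0<p<1$. Let $\xi_1,\dots,\xi_N$ be independent Bernoulli variables with mean $p$, and set
\begin{gather*}
M=\sigma\Big(\frac1m\sum_ru_ru_r^*-S\Big),\qquad
M'=\sigma\Big(\frac1{pm}\sum_r\xi_ru_ru_r^*-S\Big),\\
M''=\sigma\Big(\frac1{(1-p)m}\sum_r(1-\xi_r)u_ru_r^*-S\Big).
\end{gather*}
Suppose that $0<4s\le t$ and
\begin{equation}\label{eq:chi}
\chi:=\frac{\kappa(1+t)}{pms^2}\le\chi_0 .
\end{equation}
Let $g(\lambda)=g_0((\lambda-t)/s)$ and $W=\E\big[g(M')(M''-t+4s)g(M')\big]$. Then:
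\begin{enumerate}
\item[(a)] $W\ge\frac12(M-t)$.
\item[(b)] If $|v|=1$ and $|\one_{[t,\infty)}(M)v|^2\ge5\chi$, then $\langle Wv,v\rangle\ge\chi s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a unit vector $v$. Let $M'_r$ be the matrix obtained from $M'$ by setting $\xi_r=0$. Below, $C_1,C_2$ are absolute constants.

\smallskip
\noindent{\bf Step 1}. \emph{(Removing one vector)}. We claim that, for every outcome,
\begin{equation}\label{eq:stab}
\mathcal R^2:=\frac1{pm}\sum_r\xi_r\big|\langle(g(M')-g(M'_r))v,u_r\rangle\big|^2\le C_1\frac{\chi^2s^2}{1+t}.
\end{equation}
Let $D(\lambda,\mu)=(g(\lambda)-g(\mu))/(\lambda-\mu)$, extended smoothly to the diagonal, and put $H_r(\mu)=\langle D(M',\mu)v,u_r\rangle$. Suppose that $\xi_r=1$, and let $(e_j)$ be an orthonormal eigenbasis of $M_r'$ with eigenvalues $\mu_j$. Then $(M'-\mu_j)e_j=\frac{\sigma}{pm}\langle e_j,u_r\rangle u_r$, so
\begin{align*}
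\langle(g(M')-g(M'_r))v,u_r\rangle
&=\sum_j\langle D(M',\mu_j)v,(M'-\mu_j)e_j\rangle\langle e_j,u_r\rangle\\
&=\frac{\sigma}{pm}\sum_jH_r(\mu_j)\,|\langle e_j,u_r\rangle|^2 .
\end{align*}
The modulus of this expression is at most $\frac{\kappa}{pm}\sup|H_r|$. We now use
\[
\sup|H_r|^2\le\int_\R\big(s^{-1}|H_r|^2+s|H_r'|^2\big)\,d\mu,
\qquad
\frac1{pm}\sum_r\xi_ru_ru_r^*=S+\sigma M'\le1+|M'|,
\]
to obtain
\begin{equation}\label{eq:stab2}
\mathcal R^2\le\Big(\frac{\kappa}{pm}\Big)^2\sup_{\lambda\in\R}\,(1+|\lambda|)\int_\R\big(s^{-1}D(\lambda,\mu)^2+s\,(\partial_\mu D(\lambda,\mu))^2\big)\,d\mu .
\end{equation}
Let $D_0(a,b)$ be the divided difference of $g_0$. Both $D_0$ and $\partial_bD_0$ are $O((1+|a-b|)^{-1})$, and both vanish when $|a|\ge4$ and $|a-b|<|a|/2$. Therefore $\int(D_0^2+(\partial_bD_0)^2)\,db\le C_1/(1+|a|)$. By scaling, the integral in \eqref{eq:stab2} is at most $C_1s^{-2}(1+|\lambda-t|/s)^{-1}$. Since $1+|\lambda|\le(1+t)(1+|\lambda-t|/s)$, we get \eqref{eq:stab}.

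\smallskip
\noindent{\bf Step 2}. \emph{(Replacing $M''$ by $M'$)}. Set
\[
X=\frac1{pm}\sum_r\xi_r|\langle g(M')v,u_r\rangle|^2,\qquad
\tilde X=\frac1{pm}\sum_r\xi_r|\langle g(M'_r)v,u_r\rangle|^2 .
\]
The matrix $M_r'$ is independent of $\xi_r$, and it equals $M'$ when $\xi_r=0$. Hence
\[
\E\,\frac1{(1-p)m}\sum_r(1-\xi_r)|\langle g(M')v,u_r\rangle|^2=\frac1m\sum_r\E|\langle g(M_r')v,u_r\rangle|^2=\E\tilde X,
\]
and consequently
\begin{equation}\label{eq:W}
\langle Wv,v\rangle=\E\langle g(M')^2(M'-t+4s)v,v\rangle+\sigma\,\E(\tilde X-X).
\end{equation}
Let $\zeta=s/(1+t)\le1/4$. As $|\tilde X^{1/2}-X^{1/2}|\le\mathcal R$, Step 1 gives
\[
|\tilde X-X|\le\zeta X+(1+\zeta^{-1})\mathcal R^2\le\zeta\,\langle g(M')^2(1+|M'|)v,v\rangle+C_2\chi^2s .
\]
On the support of $g$ we have $\lambda\ge t-2s>0$, and there
\[
\lambda-t+4s-\zeta(1+\lambda)=\lambda-t+3s-\zeta(\lambda-t)\ge\tfrac12(\lambda-t+3s).
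\]
Choose $\chi_0=\min\{1,1/(2C_2)\}$. Then \eqref{eq:W} yields
\begin{equation}\label{eq:rho}
W\ge\E\rho(M')-\frac{\chi s}2,\qquad\text{where }\rho(\lambda)=\tfrac12g(\lambda)^2(\lambda-t+3s)\ge0 .
\end{equation}
We have $\rho(\lambda)\ge\frac12(\lambda-t+s)$ for all $\lambda$, and $\E M'=M$. This proves (a).

\smallskip
\noindent{\bf Step 3}. \emph{(Transfer of spectral mass)}. Let $\Pi=\one_{[t,\infty)}(M)$ and $P=\one_{[t-s,\infty)}(M')$. For $v$ as in (b), put $w=\Pi v/|\Pi v|$ and $w_y=e^{-y(M-t)}w$. Since $\|(1-P)e^{y(M'-t)}\|\le e^{-ys}$ and $|w_y|\le1$ for $y\ge0$, differentiation of $(1-P)e^{y(M'-t)}w_y$ gives
\[
(1-P)w=\int_0^\infty(1-P)e^{y(M'-t)}(M-M')w_y\,dy .
\]
The vectors $w_y$ are deterministic and lie in the range of $\Pi$. Thus
\[
\E|(M-M')w_y|^2=\frac{1-p}{pm^2}\sum_r|u_r|^2|\langle w_y,u_r\rangle|^2\le\frac{\kappa}{pm}\langle(1+M)w_y,w_y\rangle .
\]
By the Cauchy--Schwarz inequality,
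\[
\E|(1-P)w|^2\le\frac1s\int_0^\infty e^{-ys}\,\E|(M-M')w_y|^2dy
\le\frac{\kappa}{pms}\sup_{\lambda\ge t}\frac{1+\lambda}{s+2(\lambda-t)}=\chi .
\]
Now $|\Pi v|=\langle v,w\rangle\le|Pv|+|(1-P)w|$. Hence $5\chi\le2\E|Pv|^2+2\chi$, that is, $\E|Pv|^2\ge3\chi/2$. Since $\rho\ge s\one_{[t-s,\infty)}$, part (b) follows from \eqref{eq:rho}.
\end{proof}

It is convenient to make the sample size random. Given a random vector $u$ and a real number $m>0$, let $N$ be a Poisson variable with mean $m$, independent of the copies $u_1,u_2,\dots$ of $u$, and define
\[
M_m=M_m(u)=\sigma\Big(\frac1m\sum_{r=1}^Nu_ru_r^*-\E uu^*\Big).
\]
We use three standard facts about Poisson samples \cite{LP}. If the sample is split as in Lemma \ref{lem:split}, then $M'$ and $M''$ are independent and are distributed as $M_{pm}$ and $M_{(1-p)m}$. Moreover,
\begin{equation}\label{eq:poisson}
\E e^{\theta m\langle M_ma,a\rangle}=e^{m\E\Psi(\sigma\theta|\langle a,u\rangle|^2)},
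\qquad
\E\tr M_m^2=\frac{\E|u|^4}{m}.
\end{equation}

Fix $\tau>0$ and $0<J<\infty$. Let $\mathcal U(\kappa)$ be the class of random vectors $u$, in complex Hilbert spaces of any finite dimension, such that
\[
|u|^2\le\kappa,\qquad\E uu^*\le1,\qquad I_u^\sigma(\tau)\ge J .
\]

\begin{lemma}\label{lem:direction}
Let $u\in\mathcal U(\kappa)$, $0<p\le1/2$, $0<5s\le t$ and $t-4s\ge\tau$, and assume \eqref{eq:chi}. Then, for every fixed unit vector $v$,
\[
\PP\big(|\one_{[t,\infty)}(M_m)v|^2\ge5\chi\big)\le e^{-(1-p)mJ}.
\]
\end{lemma}

\begin{proof}
We first show that, for $n>0$, $t'\ge\tau$ and $|a|\le1$,
\begin{equation}\label{eq:scalar}
\E\langle(M_n-t')a,a\rangle_+\le\frac{\kappa(1+t')}{nt'}\,e^{-nJ}.
\end{equation}
We may assume that $|a|=1$. Let $G=|\langle a,u\rangle|^2$ and $j(\theta)=\theta t'-\E\Psi(\sigma\theta G)$. By \eqref{eq:poisson} and the inequality $y_+\le e^{n\theta y}/(n\theta)$, the left side of \eqref{eq:scalar} is at most $e^{-nj(\theta)}/(n\theta)$. Since $\E G\le1$, we have $j'(\theta)\ge t'-(e^{\theta\kappa}-1)$. This is nonnegative for $\theta\le\theta_0:=t'/(\kappa(1+t'))$. Hence $\sup_{\theta\ge\theta_0}j(\theta)=I_G^\sigma(t')\ge J$, and \eqref{eq:scalar} follows.

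Now apply Lemma \ref{lem:split}(b) conditionally on the sample. With $a=g(M')v$, it shows that
\[
\chi s\;\PP\big(|\one_{[t,\infty)}(M_m)v|^2\ge5\chi\big)\le\E\langle(M''-t+4s)a,a\rangle_+ .
\]
The vector $a$ is independent of $M''$, so \eqref{eq:scalar} applies with $n=(1-p)m\ge pm$ and $t'=t-4s\ge s$. It bounds the right side by $\chi s\,e^{-(1-p)mJ}$.
\end{proof}

For a self-adjoint matrix $X$ we have $\tr X_+=\max\{\tr XY:0\le Y\le1\}$. Thus $X\mapsto\tr X_+$ is monotone, convex and subadditive, and $\tr(HXH)_+\le\tr X_+$ for every self-adjoint contraction $H$. Define
\[
F(m,\kappa,t)=\sup_{u\in\mathcal U(\kappa)}\ \frac1k\,\E\tr\big(M_m(u)-t\big)_+,
\]
where $k$ denotes the dimension of the space in which $u$ takes its values.

\begin{prop}\label{prop:induction}
There is an absolute constant $C_0$ with the following property. Let $t>\tau$ and set
\[
\gamma=t-\tau,\qquad L=\frac{m\gamma^2}{\kappa(1+t)},\qquad\eta=C_0L^{-1/4}.
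\]
If $L\ge1$, then
\begin{equation}\label{eq:claim}
F(m,\kappa,t)\le\gamma\,e^{-(1-\eta)mJ}.
\end{equation}
\end{prop}

\begin{proof}
Let $u\in\mathcal U(\kappa)$ take values in a space of dimension $k$. Note that $\E|u|^2\le k$.

\smallskip
\noindent{\bf Step 1}. \emph{(Two easy cases)}. From $(y-t)_+\le y^2/(4t)$ and \eqref{eq:poisson} we get $F(m,\kappa,t)\le\kappa/(4mt)\le\gamma$. This proves \eqref{eq:claim} when $\eta\ge1$. We may therefore assume that $\eta<1$, so that $L>C_0^4\ge16$.

For independent self-adjoint random matrices $X_r$, \cite[Lemma 3.4]{Tr12} states that
\[
\E\tr\exp\Big(\sum_rX_r\Big)\le\tr\exp\Big(\sum_r\log\E e^{X_r}\Big).
\]
Let $0<\theta\le1/\kappa$ and $S=\E uu^*$. Take $X_0=-\sigma\theta mS$ and $X_r=\sigma\theta b_ru_ru_r^*$ for $1\le r\le n$, where the $b_r$ are independent Bernoulli variables with mean $m/n$. Since $e^{\sigma\theta uu^*}\le1+(\sigma\theta+\theta^2\kappa)uu^*$, we have $\log\E e^{X_r}\le\frac mn(\sigma\theta+\theta^2\kappa)S$. Letting $n\to\infty$ and using Fatou's lemma, we obtain $\E\tr e^{\theta mM_m}\le ke^{m\theta^2\kappa}$. With $\theta=\gamma/(2\kappa(1+t))$ this gives
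\[
F(m,\kappa,t)\le\frac{e^{-m\theta t+m\theta^2\kappa}}{m\theta}\le\frac{2\gamma}{L}e^{-L/4}.
\]
So \eqref{eq:claim} also holds when $mJ\le L/4$.

\smallskip
\noindent{\bf Step 2}. \emph{(Choice of parameters)}. We argue by induction on $\lceil\Delta\rceil$, where $\Delta=(mJ)^2/L$. If $\Delta\le1$, then $mJ\le\sqrt L\le L/4$, and Step 1 applies. It remains to treat the case $\eta<1$ and $mJ>L/4$. Put
\[
p=\frac\eta4,\qquad s=\frac{p\gamma}{100},\qquad\delta=\frac p{1000},
\]
so that $p<1/4$ and $L=C_0^4/(4p)^4$. If $C_0$ is large enough, then
\begin{equation}\label{eq:small}
\frac{\kappa(1+t)}{p(1-p)ms^2}=\frac{10^4}{p^3(1-p)L}\le\min\Big\{\chi_0,\frac\delta5\Big\}.
\end{equation}
Consider the two triples
\[
(m_1,\kappa_1,t_1)=((1-p)m,\ \kappa,\ t-3s),\qquad(m_2,\kappa_2,t_2)=(pm,\ \delta\kappa,\ t-5s),
\]
and let $\gamma_j,L_j,\eta_j,\Delta_j,F_j$ be the associated quantities. Then $0<\gamma_j\le\gamma$ and
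\[
L_1\ge(1-p)(1-0.03p)^2L\ge1,\qquad L_2\ge1000(1-0.05p)^2L\ge5^4L .
\]
It follows that $m_1\eta_1\le(1-0.7p)m\eta$ and $m_2\eta_2\le0.2\,pm\eta$. Hence
\begin{equation}\label{eq:loss}
m_1\eta_1+m_2\eta_2\le(1-p/2)\,m\eta=m\eta-2p^2m .
\end{equation}
The same bounds give $\Delta_j\le(1-p/2)\Delta$ for $j=1,2$. Moreover, $p\Delta/2>pL/32\ge1$ for large $C_0$. Thus $\Delta_j\le\Delta-1$, and the induction hypothesis applies to both triples.

\smallskip
\noindent{\bf Step 3}. \emph{(Compression)}. Apply Lemma \ref{lem:split}(a) conditionally on the sample, with $1-p$ in place of $p$. This is allowed by \eqref{eq:small}. Now $M'$ and $M''$ are independent and are distributed as $M_{m_1}$ and $M_{m_2}$. Let $P=\one_{[t-2s,\infty)}(M')$. Since $g(M')=Pg(M')$ is a contraction, we obtain
\begin{equation}\label{eq:compress}
\E\tr(M_m-t)_+\le2\,\E\tr\big(P(M''-t+4s)P\big)_+ .
\end{equation}
Every eigenvalue of $M'$ on the range of $P$ exceeds $t_1$ by at least $s$. Therefore
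\begin{equation}\label{eq:rank}
\E\rank P\le kF_1/s .
\end{equation}

Condition on $M'$, and let $u$ denote a copy independent of $M'$. Call $u$ \emph{heavy} if $|Pu|^2>\delta|u|^2$, and \emph{light} otherwise. Put $u^\flat=\one_{\{u\text{ light}\}}Pu$ and $u^\sharp=\one_{\{u\text{ heavy}\}}Pu$. On the range of $P$,
\begin{equation}\label{eq:lightheavy}
P(M''-t+4s)P=\big(M_{m_2}(u^\flat)-t_2\big)+\big(M_{m_2}(u^\sharp)-s\big),
\end{equation}
where both matrices on the right are built from the second part of the sample.

For $a$ in the range of $P$, the variable $|\langle a,u^\flat\rangle|^2$ equals either $|\langle a,u\rangle|^2$ or $0$. As $\Psi\ge0=\Psi(0)$, passing from $u$ to $u^\flat$ cannot decrease the rate \eqref{eq:rate}. Hence $u^\flat\in\mathcal U(\delta\kappa)$, as a random vector in the range of $P$. By \eqref{eq:rank},
\[
\E\tr\big(M_{m_2}(u^\flat)-t_2\big)_+\le F_2\,\E\rank P\le kF_1F_2/s .
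\]

For the heavy part, apply Lemma \ref{lem:direction} to $M'$, with $m_1$ and $t-2s$ in place of $m$ and $t$, and with $v=u/|u|$. By \eqref{eq:small} its hypotheses hold and $5\chi\le\delta$. So, given $u$, the probability that $u$ is heavy is at most $e^{-(1-p)^2mJ}$. By \eqref{eq:poisson},
\[
\E\tr\big(M_{m_2}(u^\sharp)-s\big)_+\le\frac{\E|u^\sharp|^4}{4spm}\le\frac{\kappa k}{4spm}\,e^{-(1-2p)mJ}.
\]
Together with \eqref{eq:compress} and \eqref{eq:lightheavy}, these estimates give
\begin{equation}\label{eq:recursion}
F(m,\kappa,t)\le\frac2sF_1F_2+\frac{\kappa}{2spm}\,e^{-(1-2p)mJ}.
\end{equation}

\smallskip
\noindent{\bf Step 4}. \emph{(Closing the induction)}. By the induction hypothesis and \eqref{eq:loss},
\[
\frac2sF_1F_2\le\gamma\,e^{-(1-\eta)mJ}\cdot\frac{200}p\,e^{-2p^2mJ}.
\]
Here $2p^2mJ>p^2L/2=C_0^4/(512p^2)$. Thus $(200/p)e^{-2p^2mJ}\le1/2$ if $C_0$ is large, uniformly in $p<1/4$. In the second term of \eqref{eq:recursion} we have $2p\le\eta$ and $\kappa/(2spm)\le50\gamma/(p^2L)\le\gamma/2$. This proves \eqref{eq:claim}.
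\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
We may assume that $I_u^\sigma(\tau)>0$. Take any finite $J$ with $0<J\le I_u^\sigma(\tau)$. Let $L=(C_0/\eta)^4$, and let $\gamma>0$ solve $m\gamma^2=L\kappa(1+\tau+\gamma)$. Then $m\gamma\le\sqrt{L\kappa m(1+\tau)}+L\kappa$. Proposition \ref{prop:induction} and Markov's inequality give
\[
\PP\big(\lambda_{\max}(M_m)\ge\tau+2\gamma\big)\le ke^{-(1-\eta)mJ}.
\]
A Poisson variable $N$ with integer mean $m$ has median $m$. On the event $\{\sigma(N-m)\ge0\}$, which has probability at least $1/2$ and is independent of the $u_r$, we have $mM_m\ge\sigma\sum_{r\le m}(u_ru_r^*-S)$. So the same bound holds for the sample of size $m$, with an extra factor $2$. Finally, let $J$ increase to $I_u^\sigma(\tau)$.
\end{proof}

We record the form in which Theorem \ref{thm:matrix} will be used.

\begin{lemma}\label{lem:snug}
Let $\E uu^*=1$, $|u|^2\le\kappa$ and $0<\alpha,\eta<1$. If $m\ge C\eta^{-6}\kappa/\alpha^2$, with $C$ a suitable absolute constant, then
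\[
\PP\Big(\Big\|\sum_{r=1}^mu_ru_r^*-m\Big\|>\Big(1-\frac\eta{12}\Big)\alpha m\Big)\le4k\exp\Big(-\frac{mI_u^+(\alpha)}{1+\eta}\Big).
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:matrix} for both signs, with $\eta'=\eta/12$ in place of $\eta$ and with $\tau=(1-2\eta')\alpha$. For large $C$, the two additive terms sum to at most $\eta'\alpha m$. By Lemma \ref{lem:rate}(b),
\[
(1-\eta')I_u^\pm(\tau)\ge(1-\eta')(1-2\eta')^2I_u^+(\alpha)\ge I_u^+(\alpha)/(1+\eta).\qedhere
\]
\end{proof}

We return to the spectrum \eqref{eq:Omega}. Let
\[
u(x)=\big(e^{2\pi i\langle\ell_1,x\rangle},\dots,e^{2\pi i\langle\ell_k,x\rangle}\big),\qquad T=\sum_{r=1}^mu(x_r)u(x_r)^*.
\]
Then $|u|^2=k$, $\E uu^*=1$ and $I_u^\sigma=I^\sigma_\Omega$. By \cite[Proposition III.2]{ACR}, or by \eqref{eq:zak} below, the optimal sampling constants for $PW_\Omega$ are
\[
A=\lambda_{\min}(T)=\min_{q\in\mathcal T_\Omega}\sum_{r=1}^m|q(x_r)|^2,\qquad
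B=\lambda_{\max}(T)=\max_{q\in\mathcal T_\Omega}\sum_{r=1}^m|q(x_r)|^2 .
\]
The next proposition shows that the translates of a single polynomial already account for the factor $k$ in Theorem \ref{thm:matrix}.

\begin{prop}\label{prop:converse}
Let $0<\eta,\eps<1$. There is $C=C(\eta,\eps)$ such that, if $m\ge k$ and $mI_\Omega^\sigma(\tau)\le(1-\eta)\log k$, then with probability at least $1-\eps$,
\[
\lambda_{\max}\big(\sigma(T-m)\big)\ge(1-\eta)m\tau-C\sqrt{mk}.
\]
\end{prop}

\begin{proof}
The left side is nonnegative, because $\tr T=mk$. Lemma \ref{lem:rate}, with $R=\kappa=k$, gives $m\tau\le(\sqrt{2\log k}+\log k)\sqrt{mk}$. After enlarging $C$, we may therefore assume that $k$ is large in terms of $\eta$ and $\eps$. Let $\beta\in(0,1)$ be a small number, to be chosen in terms of $\eta$ and $\eps$. We identify $Q$ with the torus.

\smallskip
\noindent{\bf Step 1}. \emph{(Tilting)}. Let $b=(1-\eta/2)(\log k)/m$. Choose $q\in\mathcal T_\Omega$ such that $G=|q|^2$ satisfies $I_G^\sigma(\tau)\le b$. For $\theta\ge0$ put
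\[
w=e^{\sigma\theta G},\qquad\nu=\int G\,|w-1|,\qquad H=\theta\nu-\int\Psi(\sigma\theta G)=\int(w\log w-w+1)\ge0 .
\]
The quantity $H$ is continuous in $\theta$ and vanishes at $\theta=0$. Let $\theta_1=\beta(\log k)/\sqrt{mk}$, and fix the largest $\theta\in(0,\theta_1]$ for which $H\le b$. The inequality $I_G^\sigma(\tau)\le b$ gives $\tau\le\nu+(b-H)/\theta$. We claim that
\begin{equation}\label{eq:level}
m\nu-\frac{\eta\log k}{4\theta}\ge(1-\eta)m\tau-\frac2\beta\sqrt{mk}.
\end{equation}
If $H=b$, then $\tau\le\nu$ and $\theta\nu\ge b\ge(\log k)/(2m)$, which imply \eqref{eq:level}. Otherwise $\theta=\theta_1$, and \eqref{eq:level} follows from $mb/\theta\le(\log k)/\theta=\sqrt{mk}/\beta$.

For real $y$, let $\psi(y)=ye^y-e^y+1$. Then
\[
|e^y-1|\le|y|+\psi(y),\qquad y^2e^y\le(2+y_+)\psi(y).
\]
For $y\ge0$ this follows by comparing power series, and for $y\le0$ from $\psi(y)=\int_0^yxe^xdx\ge y^2e^y/2$. Since $\int G=1$, $G\le k$ and $m\ge k$, we conclude that
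\begin{equation}\label{eq:w}
m\|w-1\|_1^2\le m(\theta+b)^2\le\frac{4\log^2k}k,\qquad
m\int w\log^2w\le(2+\beta\log k)\log k .
\end{equation}

\smallskip
\noindent{\bf Step 2}. \emph{(Second moment)}. Let $x_1,\dots,x_N$ be a uniform sample whose size is Poisson with mean $m$. For $y\in Q$ define
\[
Y_y=\sigma\Big(\sum_{r=1}^NG(x_r-y)-m\Big),\qquad\mathcal L_y=\exp\big(\theta(Y_y-m\nu)+mH\big).
\]
The variable $\mathcal L_y$ is the density of the Poisson process of intensity $mw(\cdot-y)$ with respect to the process of intensity $m$. Under the former law, $\theta(Y_y-m\nu)$ has mean zero and variance $m\int w\log^2w$.

Let $E_y$ be the event $|\theta(Y_y-m\nu)|\le\frac\eta4\log k$, and put $U=\int_Q\mathcal L_y\one_{E_y}\,dy$. Chebyshev's inequality and \eqref{eq:w} give
\[
\E U\ge1-\frac{16}{\eta^2}\Big(\beta+\frac2{\log k}\Big).
\]
Next, $\E\mathcal L_y\mathcal L_{y'}=e^{mc(y-y')}$, where $c$ is the autocorrelation of $w-1$. As $\|c\|_1\le\|w-1\|_1^2$, the set $\{mc>\beta\}$ has measure at most $4(\log^2k)/(\beta k)$. When $y-y'$ lies in this set, we use instead that $\mathcal L_y\le k^{1-\eta/4}$ on $E_y$ and that $\E\mathcal L_{y'}=1$. Thus
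\[
\E U^2\le e^\beta+\frac{4\log^2k}{\beta k^{\eta/4}} .
\]
Taking $\beta$ small and then $k$ large, we get $\PP(U>0)\ge(\E U)^2/\E U^2\ge1-\eps/2$.

If $U>0$, then some $Y_y$ is at least the right side of \eqref{eq:level}. Since $q(\cdot-y)\in\mathcal T_\Omega$, the desired inequality holds for the Poisson sample with probability at least $1-\eps/2$. If it fails for the first $m$ points, then it fails for the first $N$ points whenever $\sigma(N-m)\le0$. The latter event is independent of the points and has probability at least $1/2$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By Lemma \ref{lem:snug}, it suffices to have
\begin{equation}\label{eq:explicit}
m\ge\max\Big\{\frac{(1+\eta)\log(4k/\eps)}{I^+_\Omega(\alpha)},\ \frac{C'k}{\eta^6\alpha^2}\Big\},
\end{equation}
with $C'$ absolute. Lemma \ref{lem:rate}(c) gives $1/I_\Omega^+(\alpha)\le3k/\alpha^2$. So \eqref{eq:explicit} follows from the hypothesis if $C$ is large.

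(b) If $m<k$, then $T$ is singular and \eqref{eq:sampling} fails. Suppose that $m\ge k$. Write $m_*=m_\Omega(\alpha)$ and
\[
\tau=\alpha\sqrt{(1-\eta/4)\,m_*/m}\ \ge\alpha .
\]
By Lemma \ref{lem:rate}(b), $mI_\Omega^+(\tau)\le m(\tau/\alpha)^2I^+_\Omega(\alpha)=(1-\eta/4)\log k$. Proposition \ref{prop:converse} now provides $C''=C''(\eta,\eps)$ such that, with probability at least $1-\eps$,
\[
B-m\ge\alpha\sqrt m\,\Big((1-\eta/4)^{3/2}\sqrt{m_*}-C''\sqrt k/\alpha\Big).
\]
The hypothesis implies that $k/\alpha^2\le m_*/C$. Also $(1-\eta/4)^3>1-\eta$. For large $C$, the expression in parentheses therefore exceeds $\sqrt{(1-\eta)m_*}\ge\sqrt m$. Hence $B>(1+\alpha)m$.
\end{proof}

\begin{rema}\label{rem:HS}
Each off-diagonal entry of $T$ is a sum of $m$ independent variables that are uniform on the unit circle. So $\E|T_{ij}|^2=m$ and $\E|T_{ij}|^4\le2m^2$. Thus $X=\tr(T-m)^2$ satisfies $\E X=mk(k-1)$ and $\E X^2\le2(\E X)^2$. By the Paley--Zygmund inequality, $\|T-m\|^2\ge X/k\ge m(k-1)/10$ with probability at least $0.4$. On this event \eqref{eq:sampling} fails if $m<(k-1)/(10\alpha^2)$.
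\end{rema}

\section{Proofs of Corollary \ref{coro:energy}, Theorem \ref{thm:bounds}, and Theorem \ref{thm:SIS}}\label{sec:rest}

\begin{proof}[Proof of Corollary \ref{coro:energy}]
(a) Let $\mathcal D(x)=\sum_ie^{2\pi i\langle\ell_i,x\rangle}$. Then $\|\mathcal D\|_4^4=\mathcal E_\Omega$, and convolution with $\mathcal D$ on the torus is the orthogonal projection onto the span of $\mathcal T_\Omega$. If $q\in\mathcal T_\Omega$ and $\|v\|_{8/7}=1$, Young's inequality gives
\[
|\langle q,v\rangle|^2\le\|\mathcal D*v\|_2^2=\langle\mathcal D*v,v\rangle\le\|\mathcal D*v\|_8\le\|\mathcal D\|_4 .
\]
Hence $\int|q|^8\le\mathcal E_\Omega$, and H\"older's inequality yields $R_\Omega\le\mathcal E_\Omega^{1/3}\le k^{1-\delta/3}$. By Lemma \ref{lem:rate}(c) and the concavity of the logarithm,
\[
I_\Omega^+(\alpha)\ge\frac\alpha{2k}\log\big(1+\alpha k^{\delta/3}\big)\ge\frac{\alpha^2\delta\log k}{6k}.
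\]
Now use \eqref{eq:explicit} with $\eta=1/2$ and $\eps=1/k$.

(b) Let $N=\#\Gamma$. At most $4k^2$ of the quadruples counted by $\mathcal E_\Omega$ have a repeated entry. The set $\Gamma$ contains at most $N^3$ additive quadruples with distinct entries, and each lies in a random $k$-element subset with probability at most $(k/N)^4$. So the average of $\mathcal E_\Omega$ is at most $4k^2+k^4/N\le5k^{3-2\delta}$. Markov's inequality gives the claim.

(c) The polynomial $q=\mathcal D/\sqrt k$ satisfies $|q(x)|^2\ge k\cos^2(\pi Nx)\ge k/2$ for $|x|\le1/(4N)$. With $h$ as in \eqref{eq:h}, and using $h(y)\le y\log(1+y)$,
\[
I^+_\Omega(\alpha)\le\sup_{\theta\ge0}\Big\{\theta\alpha-\frac{\Psi(\theta k/2)}{2N}\Big\}=\frac{h(4\alpha N/k)}{2N}\le\frac{2\alpha}k\log\Big(1+\frac{4N}k\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Let $X_\sigma=\lambda_{\max}(\sigma(T-m))$, so that $X_+=B-m$ and $X_-=m-A$. The number $\tau_\sigma$ is finite by Lemma \ref{lem:rate}, and it is positive, as one sees by taking $|q|\equiv1$. By Lemma \ref{lem:rate}(a),
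\[
mI^\sigma_\Omega\big((1-\tfrac\eta2)\tau_\sigma\big)\le(1-\tfrac\eta2)\log k,\qquad
mI^\sigma_\Omega\big((1+\tfrac\eta2)\tau_\sigma\big)\ge(1+\tfrac\eta2)\log k .
\]
By the first inequality and Proposition \ref{prop:converse}, $X_\sigma\ge(1-\eta)m\tau_\sigma-C\sqrt{mk}$ with probability at least $1-\eps/4$.

For the opposite bound, apply Theorem \ref{thm:matrix} with $\tau=(1+\eta/2)\tau_\sigma$ and with $\eta/6$ in place of $\eta$. The exceptional probability is at most $2k^{-\eta/4}$. Since $m\ge k$, the additive terms are at most $\frac\eta4m\tau+C\sqrt{mk}$. Hence $X_\sigma\le(1+\eta)m\tau_\sigma+C\sqrt{mk}$ with probability at least $1-\eps/4$, provided that $k\ge(8/\eps)^{4/\eta}$. For smaller $k$, the same conclusion follows from $\E\|T-m\|^2\le mk^2$ and Markov's inequality. A union bound proves the first assertion.

To prove \eqref{eq:uncertainty}, let $G=|q|^2$ with $q\in\mathcal T_\Omega$. If $\tau=\int_EG$, then $\Psi(-y)\ge(y-1)_+$ gives $\theta\tau-\int\Psi(-\theta G)\le|E|$ for all $\theta\ge0$. So $I_\Omega^-(\tau)\le|E|$, which yields the left inequality. For the right one, note that $\{G>1/s\}$ has measure at most $s$. Use $\Psi(-y)\le y$ on this set and $\Psi(-y)\le y^2/2$ on its complement, to obtain
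\[
\int\Psi(-\theta G)\le\theta\,\Theta_\Omega(s)+\frac{\theta^2}{2s}.
\]
Thus $I^-_\Omega(\tau)\ge\frac s2(\tau-\Theta_\Omega(s))_+^2$, and the right inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SIS}]
We use the fiberization and net argument of \cite{ACR}. Write $f\in V$ as $f=\sum_{i,\ell}c_{i,\ell}\phi_i(\cdot-\ell)$; the series converges at every point. Let $a(\w)\in\C^k$ have entries $a_i(\w)=\sum_\ell\overline{c_{i,\ell}}\,e^{2\pi i\langle\ell,\w\rangle}$. Then $|Z_f(x,\w)|=|\langle a(\w),z(x,\w)\rangle|$, and Parseval's identity gives
\begin{equation}\label{eq:zak}
\|f\|_2^2=\int_Q|a(\w)|^2d\w,\qquad
\sum_{\ell\in\Z^d}|f(x+\ell)|^2=\int_Q|\langle a(\w),z(x,\w)\rangle|^2d\w .
\end{equation}
The function $a\in L^2(Q,\C^k)$ is arbitrary. Integrating the second identity in $x$ therefore shows that $\int_Qz(x,\w)z(x,\w)^*dx=1$ for almost every $\w$. We may assume that this holds on $Q_0$. By \eqref{eq:zak}, it is enough to show that
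\[
T(\w)=\sum_{r=1}^mz(x_r,\w)z(x_r,\w)^*
\]
satisfies $\|T(\w)-m\|\le\alpha m$ for all $\w\in Q_0$.

Divide $Q$ into $n^d$ equal cubes, where $n=1+\lfloor24K\sqrt\kappa/(\eta\alpha)\rfloor$, and choose a point of $Q_0$ in each cube. By Lemma \ref{lem:snug} and a union bound, with probability at least $1-\eps$ we have $\|T(\w')-m\|\le(1-\eta/12)\alpha m$ at every chosen point $\w'$. If $\w\in Q_0$ lies in the same cube as $\w'$, then
\[
\|T(\w)-T(\w')\|\le\frac{2mK\sqrt\kappa}n\le\frac{\eta\alpha m}{12},
\]
and the theorem follows.
\end{proof}

\section{Conclusion}

For every multi-band spectrum \eqref{eq:Omega}, random periodic sampling meets only two obstacles. The first is a fluctuation of relative size $\sqrt{k/m}$, which is present for all spectra. The second is a large deviation in the samples of one signal or one of its translates. The logarithmic oversampling comes entirely from the second obstacle, and we have computed its effect with the sharp constant. For most sparse spectra it costs only $O(k)$ points, so a pattern drawn without any knowledge of the bands is nearly tight at a density within a constant factor of Landau's bound.

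Two questions remain open here. We have not identified the constant in the term of order $k/\alpha^2$. Also, our necessary condition relies on invariance under all translations, so for general shift-invariant spaces we obtain only a sufficient condition.

\end{document}
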